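\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Coh}{\mathrm{Coh}}
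\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dsm}{\Delta^{\mathrm{sm}}}

\begin{document}
\title{Perverse filtrations from two gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maulik, Shen, and Yin proved multiplicativity and ``Perverse $\supset$ Chern'' for the perverse filtration of a dualizable abelian fibration, under a Fourier vanishing condition. We give a short proof. The cohomology of the total space has two gradings: the usual one, and the Fourier transform of the usual grading on the dual side. We show by linear algebra that the perverse filtration is built from these by sums and intersections, and we read off both assertions from the resulting formula. The proof uses no projectors or motives, and it shows that multiplicativity holds without the Fourier vanishing. We also recover the motivic form of the theorem and its application to compactified Jacobians.
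\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
All varieties are complex, and cohomology and Chow groups have rational coefficients. A proper map $\pi: M\to B$ of nonsingular varieties equips $H^*(M)$ with a perverse filtration $P_\bullet$ \cite{BBD}. For smooth $\pi$ this is the Leray filtration, which respects the cup-product. With singular fibers this compatibility can fail. Maulik, Shen, and Yin \cite{MSY} found a class of abelian fibrations for which Fourier duality restores it, and also bounds the perversity of tautological classes. One consequence is a proof of the $P=W$ conjecture for $\mathrm{GL}_r$.

Our aim is to derive their theorem from a single formula for the perverse filtration.

\subsection{Main results}
Let $\pi: M\to B$ be a dualizable abelian fibration of relative dimension $g$, with dual $\pi^\vee: M^\vee\to B$. Roughly, this means that the Poincar\'e bundle extends to the kernel of a derived equivalence, that the kernel of the resulting convolution product has codimension $g$, and that $\pi$ has full support; see Definition \ref{def}. There are mutually inverse Fourier transforms
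\[
\FF=\sum_j\FF_j: H^*(M^\vee)\to H^*(M),\qquad \FG=\sum_i\FG_i: H^*(M)\to H^*(M^\vee),
\]
where $\FF_j$ and $\FG_j$ raise the degree by $2j-2g$. The \emph{Fourier vanishing} is the further condition
\begin{equation}\tag{FV}
\FG_i\circ\FF_j=0\quad\text{whenever } i+j<2g.
\end{equation}

\begin{thm}\label{main}
Let $\pi: M\to B$ be a dualizable abelian fibration.
\begin{enumerate}
\item[(i)] (Multiplicativity) We have $P_kH^d(M)\cup P_{k'}H^{d'}(M)\subset P_{k+k'}H^{d+d'}(M)$.
\item[(ii)] (Perverse $\supset$ Chern) If (FV) holds, then $\FF_k(\alpha)\in P_kH^*(M)$ for all $\alpha\in H^*(M^\vee)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 0.1]{MSY}, where (FV) is assumed for both parts. We deduce it from the following formula, which does not require (FV).

\begin{thm}\label{formula}
For a dualizable abelian fibration and any integer $p$, we have
\[
\bigoplus_d P_{d-p}H^d(M)\;=\sum_{d+e=2p} H^{\geq d}(M)\cap\FF\big(H^{\geq e+2g}(M^\vee)\big).
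\]
\end{thm}

Two decreasing filtrations appear on the right. The first is clearly multiplicative, and the second is multiplicative because the convolution kernel has codimension $g$. So the left-hand side is multiplicative, which is (i). For (ii), the condition (FV) places $\FF_k(\alpha)$ in the appropriate intersection on the right.

The same proof gives multiplicativity at the level of sheaves, again without (FV); see Corollary \ref{sheaves}. For completeness we also prove the motivic refinement \cite[Theorem 2.6]{MSY}, and the theorem that compactified Jacobian fibrations are dualizable and satisfy (FV) \cite[Theorem 0.2]{MSY}. We do not revisit the twisted theory or the applications in \cite[Sections 4 and 5]{MSY}.

\subsection{Relation to other work}
The proof in \cite{MSY} extends the work of Beauville \cite{B} and Deninger--Murre \cite{DM}. It uses (FV) to build projectors, identifies their realizations with the perverse truncations through \cite{DM}, and uses (FV) again to compose the projectors with the convolution. The later accounts \cite{MSY2} and \cite[Section 2.2]{MSY3} also proceed through (FV) and projectors, and the extensions \cite{BFIM, L, W} each establish a Fourier vanishing. Here the projectors are replaced by an elementary lemma on vector spaces with two gradings (Lemma \ref{linear}). Since (i) no longer depends on (FV), multiplicativity for compactified Jacobians no longer needs the Adams operations of \cite[Section 3.5]{MSY}.

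The closest earlier result in this direction is stated at the end of \cite[Section 2.2]{MSY3}: the Fourier vanishing need not be assumed if $M$ and $M^\vee$ satisfy \emph{convolution purity}. That hypothesis gives a multiplicative splitting of the perverse filtration, which does not exist in general \cite{BMSY}. Under different hypotheses, Wang--Wang--Yu \cite{WWY} prove multiplicativity for a class of Ng\^o fibrations using the group action and an Ext vanishing theorem. Like them, we view the cup-product as a morphism over the diagonal of $B\times B$.

We keep two ideas of \cite{MSY}: full support propagates information from the nonsingular fibers, and the support of the convolution kernel bounds its degree. Lemma \ref{linear} is modelled on Deligne's opposite filtrations \cite[Section 1.2]{D}. In the language of Rees bundles \cite{S}, it recognizes the Harder--Narasimhan filtration of a vector bundle on $\BP^1$. Among the complements, Section \ref{motives} condenses the degree count of \cite[Section 2.5]{MSY}, and Proposition \ref{bound} is Arinkin's argument. Section \ref{adams} follows the idea of \cite{MSY} of using Adams operations, but needs only $\psi^2$ and no second support estimate.

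\subsection{Outline of paper}
Section \ref{sec1} gives the definitions and the Riemann--Roch input. Theorems \ref{main} and \ref{formula} are proved in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} contain the complements on sheaves, motives, and compactified Jacobians.

\section{Dualizable abelian fibrations}\label{sec1}

\subsection{Overview}
We recall the setting of \cite{MSY} and collect in Proposition \ref{basic} the three properties of the Fourier transform that we use. All functors are derived.

\subsection{Terminology and notation}

\subsubsection{Correspondences}\label{corr}
Let $f:X\to S$ and $f':Y\to S$ be proper maps of nonsingular irreducible varieties. A correspondence of degree $m$ is a class
\[
\Gamma\in\Corr^m_S(X,Y):=\mathrm{CH}_{\dim Y-m}(X\times_SY).
\]
We allow sums of correspondences of different degrees. The composition with a correspondence $\Gamma'$ from $Y$ to $Z$ is $\Gamma'\circ\Gamma=p_{13*}\delta^!(\Gamma\times\Gamma')$, where
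\[
\delta: X\times_SY\times_SZ\hookrightarrow (X\times_SY)\times(Y\times_SZ)
\]
is the base change of the diagonal of $Y$. Pulling back, capping with $\Gamma$, and pushing forward defines a morphism $f_*\BQ_X\to f'_*\BQ_Y[2m]$ in $D^b_c(S)$, and hence maps $H^d(X)\to H^{d+2m}(Y)$. This is compatible with composition \cite[Section 2]{CH}. It is compatible with exterior products, as each of the three operations is.

We take $S=B$ or $S=B\times B$, and regard a $B$-variety as lying over $B\times B$ through the diagonal. Thus the small diagonal $\Dsm\subset M\times_BM\times_BM$ is an ordinary correspondence from $M\times M$ to $M$. It sends $\alpha\times\beta$ to $\alpha\cup\beta$.

\subsubsection{Kernels}
Objects $\CE\in D^b\Coh(X\times_SY)$ and $\CE'\in D^b\Coh(Y\times_SZ)$ compose by $\CE'\circ\CE=p_{13*}\delta^*(\CE\boxtimes\CE')$. In each composition below, one of $X\times_SY$ and $Y\times_SZ$ is flat over $Y$. So $\delta$ is a regular embedding whose normal bundle is the pullback of $T_Y$.

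Let $\tau$ be the Riemann--Roch map from the Grothendieck group of coherent sheaves to the Chow group. It commutes with proper pushforwards and exterior products, equals $\ch(-)\td(T)$ on a nonsingular variety, and satisfies $\tau(\delta^*-)=\td(-T_Y)\cap\delta^!\tau(-)$; see \cite[Theorem 18.3 and Example 18.3.1]{Ful}. Hence the correspondences $\Phi(\CE):=\td(-T_Y)\cap\tau(\CE)$ satisfy
\begin{equation}\label{RR}
\Phi(\CE'\circ\CE)=\Phi(\CE')\circ\Phi(\CE),\quad
\Phi(\CE_1\boxtimes\CE_2)=\Phi(\CE_1)\times\Phi(\CE_2),\quad
\Phi(\CO_\Gamma)=[\Gamma],
\end{equation}
where $\Gamma$ is the graph of an $S$-morphism $Y\to X$. Moreover $\Phi(\CE)$ is represented by cycles on the support of $\CE$.

\subsubsection{Perverse filtrations}
On $D^b_c(B)$ we write $P_k:={}^{\Fp}\tau_{\leq k+\dim B}$ and $\CH_k:={}^{\Fp}\CH^{k+\dim B}$. Put $\CR:=\pi_*\BQ_M$ and $\CR^\vee:=\pi^\vee_*\BQ_{M^\vee}$. Then $P_kH^d(M)$ is the image of $H^d(B,P_k\CR)$ in $H^d(M)$, and likewise for $M^\vee$.

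\subsection{Fourier transforms}

\begin{defn}[{\cite[Section 1.4]{MSY}}]\label{def}
Let $\pi: M\to B$ and $\pi^\vee: M^\vee\to B$ be proper flat maps of relative dimension $g$ between nonsingular irreducible varieties, which are dual abelian schemes over a dense open $U\subset B$.\footnote{In \cite{MSY}, $M$ and $M^\vee$ also contain open $B$-group schemes. We will not need them.} We call $\pi$ a \emph{dualizable abelian fibration} if the following hold.
\begin{enumerate}
\item[(a1)] (Poincar\'e) The normalized Poincar\'e bundle $\CL$ over $U$ extends to an object $\CP$ of $D^b\Coh(M^\vee\times_BM)$ having a two-sided inverse $\CP^{-1}\in D^b\Coh(M\times_BM^\vee)$ under composition.
\item[(a2)] (Convolution) We have $\CO_{\Dsm}\circ(\CP\boxtimes\CP)\simeq\CP\circ\CK$ for an object $\CK$ of $D^b\Coh(M^\vee\times_BM^\vee\times_BM^\vee)$ whose support has codimension $\geq g$.
\item[(b)] (Support) Every simple constituent of every $\CH_k(\CR)$ has support $B$.
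\end{enumerate}
\end{defn}

The Fourier transforms of \cite[Section 2.4]{MSY} are the correspondences
\[
\FF:=\td(T_B-T_{M^\vee}-T_M)\cap\tau(\CP),\qquad \FG:=\td(-T_B)\cap\tau(\CP^{-1});
\]
the second is denoted there by $\FF^{-1}$. Their parts of degree $j-g$ are $\FF_j$ and $\FG_j$, which vanish for $j<0$ for dimension reasons. The condition (FV) is an identity of correspondences, although Theorem \ref{main}(ii) uses only its effect on cohomology.

\begin{prop}\label{basic}
For a dualizable abelian fibration, the following hold.
\begin{enumerate}
\item[(i)] (Inversion) The correspondences $\FF$ and $\FG$ are inverse to each other.
\item[(ii)] (Convolution) We have $[\Dsm]\circ(\FF\times\FF)=\FF\circ\FC$ for some $\FC$ of degree $\geq -g$.
\item[(iii)] (Nonsingular fibers) For $b\in U$, the map $\FG_i$ is zero on $H^k(M_b)$ unless $i=2g-k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t$ be the self-correspondence of $M^\vee$ which multiplies by $\td(T_{M^\vee}-T_B)$. Both $t$ and $t^{-1}$ have degree $\geq0$, and
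\[
\FF=\Phi(\CP)\circ t^{-1},\qquad \FG=t\circ\Phi(\CP^{-1}).
\]
Put $\FC:=t\circ\Phi(\CK)\circ(t^{-1}\times t^{-1})$. Then \eqref{RR} turns (a1) and (a2) into the identities in (i) and (ii). The degree bound holds because $\dim\supp\CK\leq\dim M^\vee+g$.

Over $U$ we have $\FF=\ch(\CL)$, and $c_1(\CL_b)$ lies in $H^1(M_b^\vee)\otimes H^1(M_b)$. So $\FF$ maps $H^{2g-k}(M^\vee_b)$ into $H^k(M_b)$ for each $k$. Its inverse then maps $H^k(M_b)$ into $H^{2g-k}(M^\vee_b)$, which is (iii).
\end{proof}

\section{Two gradings and the perverse filtration}\label{sec2}

\subsection{Overview}
We show that a filtration is determined by two gradings which are opposite on its graded pieces. Full support puts the perverse filtration in this situation, and both theorems follow.

\subsection{Linear algebra}
Let $V=\bigoplus_dV_d=\bigoplus_eV'_e$ be a vector space with two gradings, each with finitely many nonzero terms. Let $L^\bullet$ be a finite decreasing filtration of $V$, running from $V$ to $0$, by subspaces which are graded for both gradings. Each $\Gr^pV=L^p/L^{p+1}$ then inherits two gradings, with pieces $\Gr^pV_d$ and $\Gr^pV'_e$.

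\begin{lem}\label{linear}
Assume that $\Gr^pV_d=\Gr^pV'_{2p-d}$ for all $p$ and $d$. Then
\[
L^p=\sum_{d+e=2p}V_{\geq d}\cap V'_{\geq e}.
\]
\end{lem}

\begin{proof}
Call the right-hand side $S^p$, and fix $d,e$ with $d+e=2p$.

Let $x\in V_{\geq d}\cap V'_{\geq e}$ be nonzero, say $x\in L^q\setminus L^{q+1}$. Its class in $\Gr^qV$ has a nonzero component in some $\Gr^qV_a=\Gr^qV'_{2q-a}$. Then $a\geq d$ and $2q-a\geq e$, so $q\geq p$. Hence $S^p\subset L^p$.

Conversely, if $q\geq p$, then every $a$ satisfies $a\geq d$ or $2q-a\geq e$. So $\Gr^qV=\Gr^qV_{\geq d}+\Gr^qV'_{\geq e}$, and descending induction on $q$ gives
\[
L^q=(L^q\cap V_{\geq d})+(L^q\cap V'_{\geq e}),\qquad q\geq p.
\]
Given $x\in L^p\cap V_d$, choose $x'\in L^p\cap V'_e$ with the same class in $\Gr^pV$. Write $x-x'=u-u'$ with $u\in L^{p+1}\cap V_{\geq d}$ and $u'\in L^{p+1}\cap V'_{\geq e}$. Then
\[
x-u=x'-u'\in V_{\geq d}\cap V'_{\geq e}.
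\]
Thus $L^p\subset S^p+L^{p+1}$. Since $S^{p+1}\subset S^p$, descending induction on $p$ gives $L^p\subset S^p$.
\end{proof}

\subsection{Full support}

\begin{lem}\label{support}
The morphism $\FG_i:\CR\to\CR^\vee[2i-2g]$ induces zero on $\CH_k$ unless $i=2g-k$.
\end{lem}

\begin{proof}
Let $i\neq 2g-k$. Over $U$, the map $\CH_k(\FG_i)$ is a map of shifted local systems, and it vanishes by Proposition \ref{basic}(iii). Its image is therefore a quotient of $\CH_k(\CR)$ supported on $B\setminus U$. By (b) it is zero.
\end{proof}

\subsection{Proofs}\label{proofs}
We take
\[
V_d:=H^d(M),\qquad V'_e:=\FF\big(H^{e+2g}(M^\vee)\big),\qquad L^p:=\bigoplus_dP_{d-p}H^d(M),
\]
and define $L^\bullet$ on $H^*(M^\vee)$ in the same way.

\subsubsection{The formula}
The morphism $\FG_i$ carries $P_k\CR$ to $(P_{k+2i-2g}\CR^\vee)[2i-2g]$. It shifts degree and perversity by the same amount, so it preserves $L^\bullet$. The same holds for $\FF_j$. Hence $\FF$ and $\FG$ are inverse isomorphisms of filtered vector spaces. In particular each $L^p\subset V$ is graded for both gradings.

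Let $x\in L^p\cap V_d=P_kH^d(M)$, where $k=d-p$. If $i\neq2g-k$, Lemma \ref{support} shows that the restriction of $\FG_i$ to $P_k\CR$ factors through $(P_{k+2i-2g-1}\CR^\vee)[2i-2g]$. So $\FG_i(x)\in L^{p+1}$, and
\[
\FG(x)\equiv\FG_{2g-k}(x)\in H^{2p-d+2g}(M^\vee)\pmod{L^{p+1}}.
\]
Applying $\FF$, we get $\Gr^pV_d\subset\Gr^pV'_{2p-d}$. As $d$ varies, both sides give direct sum decompositions of $\Gr^pV$, so equality holds. Lemma \ref{linear} now proves Theorem \ref{formula}. \qed

\subsubsection{Multiplicativity}
By Proposition \ref{basic}(ii), we have $\FF(\alpha)\cup\FF(\beta)=\FF(\FC(\alpha\times\beta))$, and $\FC$ lowers the cohomological degree by at most $2g$. Therefore
\[
V'_{\geq e}\cup V'_{\geq e'}\subset V'_{\geq e+e'}.
\]
Also $V_{\geq d}\cup V_{\geq d'}\subset V_{\geq d+d'}$. Theorem \ref{formula} then gives $L^p\cup L^{p'}\subset L^{p+p'}$. With $p=d-k$ and $p'=d'-k'$, this is Theorem \ref{main}(i). \qed

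\subsubsection{Perverse $\supset$ Chern}
We may take $\alpha$ homogeneous, so that $x=\FF_k(\alpha)$ lies in some $V_d$. By (FV),
\[
\FG(x)=\sum_{i\geq2g-k}\FG_i(x)\in H^{\geq d-2k+2g}(M^\vee).
\]
Hence $x\in V_d\cap V'_{\geq d-2k}\subset L^{d-k}$, that is, $x\in P_kH^d(M)$. This is Theorem \ref{main}(ii). \qed

\section{Sheaves and motives}\label{sec3}

\subsection{Overview}
We now give the sheaf-theoretic and motivic forms of Theorem \ref{main}. Only the second needs (FV).

\subsection{Sheaves}

\begin{cor}\label{sheaves}
For a dualizable abelian fibration, the cup-product $P_k\CR\otimes P_l\CR\to\CR$ factors through $P_{k+l}\CR$. In particular, the perverse filtration on the cohomology of every fiber is multiplicative.
\end{cor}

\begin{proof}
For $T\in D^b_c(B)$, replace the functor $H^d(B,-)$ in Section \ref{proofs} by $\Hom(T,-[d])$. This gives a space $V(T)$ with two finite gradings and a finite filtration $L^\bullet$. The proof of Theorem \ref{formula} used only morphisms in $D^b_c(B)$, so it applies to $V(T)$.

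The identity of Proposition \ref{basic}(ii) acts on sheaves on $B\times B$. Its restriction to the diagonal reads $\cup\circ(\FF\otimes\FF)=\FF\circ\FC$, where $\FC$ is a sum of morphisms $\CR^\vee\otimes\CR^\vee\to\CR^\vee[2m]$ with $m\geq-g$. So the cup-product $V(T)\times V(T')\to V(T\otimes T')$ respects $V_{\geq\bullet}$ and $V'_{\geq\bullet}$, and hence $L^\bullet$.

Take $T=P_k\CR$ and $T'=P_l\CR$. Their natural maps to $\CR$ are elements of degree $0$ in $L^{-k}$ and $L^{-l}$. The product lies in $L^{-k-l}$, which is the required factorization. The last assertion follows by taking stalks.
\end{proof}

\subsection{Motives}\label{motives}
Following \cite{MSY}, define elements of $\Corr_B^0(M,M)$ by
\[
\Fp_k:=\sum_{j\leq k}\FF_j\circ\FG_{2g-j},\qquad \Fq_{k+1}:=\sum_{j>k}\FF_j\circ\FG_{2g-j}.
\]

\begin{thm}[{\cite[Theorem 2.6]{MSY}}]\label{motivic}
For a dualizable abelian fibration satisfying (FV), the following hold.
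\begin{enumerate}
\item[(i)] (Decomposition) $\Fp_k$ and $\Fq_{k+1}$ are orthogonal projectors with sum $1$.
\item[(ii)] (Realization) $\Fp_k\CR\to\CR\to\Fq_{k+1}\CR$ is the perverse truncation triangle with first term $P_k\CR$.
\item[(iii)] (Multiplicativity) $\Fq_{k+l+1}\circ[\Dsm]\circ(\Fp_k\times\Fp_l)=0$.
\item[(iv)] (Perverse $\supset$ Chern) $\Fq_{k+1}\circ\FF_j=0$ for $j\leq k$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (iv) is immediate from (FV), and gives $\Fq_{k+1}\circ\Fp_k=0$. As $\Fp_k+\Fq_{k+1}$ is the degree $0$ part of $\FF\circ\FG=1$, we get (i). By Lemma \ref{support}, $\FF_j\circ\FG_{2g-j}$ is zero on $\CH_a(\CR)$ for $a\neq j$. So $\CH_a(\Fp_k\CR)=0$ for $a>k$ and $\CH_a(\Fq_{k+1}\CR)=0$ for $a\leq k$, which is (ii).

For (iii), put $\Gamma:=[\Dsm]\circ(\Fp_k\times\Fp_l)$. By (FV), $\FG\circ\Fp_k$ has degree $\geq g-k$. Hence
\[
\FG\circ\Gamma=\FC\circ\big((\FG\circ\Fp_k)\times(\FG\circ\Fp_l)\big)
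\]
has degree $\geq g-k-l$. Since $\Gamma$ has degree $0$, this says that $\FG_i\circ\Gamma=0$ for $i<2g-k-l$. Thus $\Fq_{k+l+1}\circ\Gamma=0$.
\end{proof}

By (iv) we have $\Fp_k\circ\Fp_{k-1}=\Fp_{k-1}$, so the relative Chow motive $(M,\Fp_{k-1})$ is a retract of $(M,\Fp_k)$. Let $h_k(M)$ be a complement. Since $\Fp_{-1}=0$ and $\Fp_{2g}=1$, we obtain $h(M)\simeq\bigoplus_{k=0}^{2g}h_k(M)$. By (ii), $h_k(M)$ realizes to $\CH_k(\CR)[-k-\dim B]$. This is the motivic decomposition \cite[Corollary 2.7]{MSY}.

\section{Compactified Jacobians}\label{sec4}

\subsection{Overview}
Let $C\to B$ be a flat family of integral projective locally planar curves of arithmetic genus $g$ over an irreducible base, with a section in its smooth locus. Assume that the relative compactified Jacobian $M=\overline J_C$ is nonsingular.

\begin{thm}[{\cite[Theorem 0.2]{MSY}}]\label{jac}
The fibration $\pi:M\to B$ is dualizable with $M^\vee=M$, and it satisfies (FV).
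\end{thm}

Both assertions will come from one estimate on the support of $\CK$. Multiplicativity for $M$ and for its fibers needs only the first.

\subsection{The convolution kernel}
Let $J_b\subset M_b$ be the Jacobian of $C_b$, let $\widetilde C_b$ be the normalization, and put $\delta(b):=g-g(\widetilde C_b)$. We use the same outside results as \cite{MSY}.
\begin{enumerate}
\item[(J1)] The locus $\{b:\delta(b)=c\}$ has codimension $\geq c$ in $B$ \cite[Lemma 4.1]{MS}. In particular the general curve is nonsingular, and Ng\^o's support theorem \cite[Section 7]{Ngo} gives (b), the fibers of $\pi$ being integral.
\item[(J2)] Arinkin's Poincar\'e sheaf $\CP$ on $M\times_BM$ satisfies (a1) and is flat over both factors. Up to a shift and a line bundle from $B$, its inverse is its pullback under the involution $z\mapsto z^\vee$ of one factor \cite[Theorems A and C, Section 6]{A}.
\item[(J3)] For $x\in M_b$, let $\CP_x$ be the corresponding sheaf on $M_b$. Its restriction to $J_b$ is a line bundle, whose Abel--Jacobi pullback to $C_b^{\mathrm{reg}}$ is $x|_{C_b^{\mathrm{reg}}}$. The associated $\BG_m$-torsor is a commutative extension $G_x$ of $J_b$ by $\BG_m$. It acts on $\CP_x$, lifting the action of $J_b$ on $M_b$, with $\BG_m$ acting by scalars \cite[Sections 6 and 7.1]{A}.
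\end{enumerate}
Put $\CK:=\CP^{-1}\circ\CO_{\Dsm}\circ(\CP\boxtimes\CP)$, so that the identity in (a2) holds.

\begin{prop}[{\emph{cf.} \cite[Section 7.1]{A}}]\label{bound}
For $x,y\in M_b$, the closed set $\Sigma:=\{z\in M_b:(x,y,z)\in\supp\CK\}$ has dimension $\leq\delta(b)$.
\end{prop}

\begin{proof}
Let $z\in\Sigma$. By (J2) and base change, some $H^i(M_b,\CP_x\otimes\CP_y\otimes\CP_{z^\vee})$ is nonzero. The Baer sum of $G_x$, $G_y$, and $G_{z^\vee}$ acts on this finite-dimensional space, with $\BG_m$ acting by scalars. A common eigenvector gives a character which splits the extension. So $\CP_x\otimes\CP_y\otimes\CP_{z^\vee}$ is trivial on $J_b$, and $z\simeq x\otimes y$ on $C_b^{\mathrm{reg}}$.

It follows that for any $w\in M_b$, the closed set $\{a\in J_b:a\otimes w\in\Sigma\}$ lies in one coset of the kernel of $J_b\to\mathrm{Pic}(C_b^{\mathrm{reg}})$. This kernel has countable image in $\mathrm{Pic}^0(\widetilde C_b)$, and the fibers of $J_b\to\mathrm{Pic}^0(\widetilde C_b)$ have dimension $\delta(b)$. So the closed set has dimension $\leq\delta(b)$. Hence $\{(a,w):a\otimes w\in\Sigma\}\simeq J_b\times\Sigma$ has dimension $\leq g+\delta(b)$, as required.
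\end{proof}

Together with (J1), this gives $\dim\supp\CK\leq\dim B+2g$. So $\pi$ is dualizable. Taking $x=y$, it also gives
\begin{equation}\label{diag}
\dim Z\leq\dim M,\qquad Z:=\{(x,z)\in M^\vee\times_BM^\vee:(x,x,z)\in\supp\CK\}.
\end{equation}

\subsection{The Fourier vanishing}\label{adams}
The following criterion completes the proof of Theorem \ref{jac}.

\begin{prop}
Any dualizable abelian fibration satisfying \eqref{diag} satisfies (FV).
\end{prop}

\begin{proof}
Let $A:=\Corr_B^{\geq0}(M^\vee,M^\vee)$. This is a ring, in which multiplications by Todd classes are units. Let $\sigma$ multiply correspondences of degree $m$ by $2^m$. It is compatible with composition and preserves $A$.

\medskip
\noindent{\bf Step 1.} Let $E$ be a finite locally free resolution of the pushforward of $\CP$ to $M^\vee\times M$. By (a2) and flatness, applying $\CP^{-1}$ in the last variable to $p_{13}^*E\otimes p_{23}^*E$ gives the pushforward of $\CK$ to $M^\vee\times M^\vee\times M^\vee$. Restricting to the diagonal of the first two variables, we see that $\CP^{-1}\circ(E\otimes E)$ is supported on $Z$. So are its direct summands $\CP^{-1}\circ\mathrm{Sym}^2E$ and $\CP^{-1}\circ\wedge^2E$.

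By d\'evissage, $\psi^2E=[\mathrm{Sym}^2E]-[\wedge^2E]$ is a class in the Grothendieck group of coherent sheaves on $M^\vee\times_BM$. We have shown that $\CP^{-1}\circ\psi^2E$ comes from $Z$. By \eqref{RR} and \eqref{diag},
\[
\FG\circ\Phi(\psi^2E)=t\circ\Phi(\CP^{-1}\circ\psi^2E)\in A.
\]

\noindent{\bf Step 2.} The operation $\psi^2$ is the second Adams operation with supports \cite[Section 4]{GS}. It multiplies the $k$-th localized Chern character by $2^k$ \cite[Theorem 3.1]{KR}. The localized Chern character is $\td(-T_{M^\vee}-T_M)\cap\tau(-)$ here, so $\Phi(\psi^2E)=\sigma(\FF)\circ u$, where $u$ is $2^{\dim M}$ times multiplication by a class on $M^\vee$ with constant term $1$. Thus $u$ is a unit of $A$.

Step 1 now gives $\sigma(\FF)\in\FF\circ A$, so the subspace $\FF\circ A$ is stable under $\sigma$. It therefore contains the components of $\FF$ in the eigenspaces of $\sigma$, which are the $\FF_j$. Hence $\FG\circ\FF_j\in A$ for all $j$, and this is (FV).
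\end{proof}

\end{document}
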